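\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Cor}[equation]{Corollary}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Pro}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{{\bf R}}
\newcommand{\PP}{{\bf P}}
\newcommand{\En}{{\mathcal E}}
\newcommand{\Po}{{\mathcal P}}
\newcommand{\bord}{\partial}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[Planar networks of arbitrary connectivity]{The Dirichlet problem on planar networks of arbitrary connectivity and flat surfaces with integer cone singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hersonsky showed that a Dirichlet problem on a finite cellular decomposition of an $m$-connected planar region produces a singular flat surface tiled by rectangles. We extend this to every locally finite plane network that carries a current, with no condition on the number of holes or ends, the faces, the degrees or the conductances. The tiling preserves the energy and the boundary, including the boundary at infinity: every bounded harmonic function converges in mean along the vertical lines of the surface. Consequently the Poisson boundary of every transient plane network is a quotient of a circle with unlinked fibers, and the quotient map is at most two-to-one away from the atoms. Examples show that two-point fibers occur and that almost everywhere convergence can fail.
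\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

Let $\Omega$ be a bounded planar region, of finite or infinite connectivity, whose outer boundary is an isolated polygon $E_1$. Let $E_2^1,E_2^2,\ldots$ be finitely or countably many other isolated polygonal boundary components. The rest of $\bord\Omega$ is arbitrary; it may be a Cantor set, for instance. Take a locally finite cellular decomposition of the union of $\Omega$ and these polygons, and put a conductance $c(e)>0$ on each edge. Contract $E_1$ to a vertex $o$, contract each $E_2^j$ to a vertex $z_j$, and discard loops.

The result is a {\it plane network}: a connected, locally finite graph $G$, possibly with multiple edges, which is drawn in the oriented sphere without crossings and has positive conductances. From now on $G$ is any plane network, $o$ is a vertex, and $Z\not\ni o$ is a possibly empty set of vertices, at which the random walk is stopped. Edges which the walk from $o$ can never use carry no current, and we remove them. Thus $G-Z$ is connected and every edge has an end outside $Z$. For $k>0$, the function
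$$g(v)=k\,\PP_v(\mbox{the walk visits } o)$$
is the least non-negative solution of the Dirichlet problem $g(o)=k$, $g|_Z=0$, $\Delta g=0$ elsewhere. The {\it current} in an edge $e=[u,v]$ is $i(e)=c(e)|g(u)-g(v)|$, and $e$ is {\it active} if $i(e)>0$. Let $\eta$ be the total current leaving $o$, let $\eta_z$ be the total current entering $z\in Z$, and let $\En(g)$ be the Dirichlet energy of $g$. Our only assumption is that $\eta>0$, which means that $Z\neq\emptyset$ or $G$ is transient.

\begin{Thm}{\rm (Discrete uniformization in any connectivity)}
\label{Th:surface}
These data determine a connected flat surface $S$ of genus zero, whose cone angles are integer multiples of $2\pi$, with the following properties.
\begin{enumerate}
\item $S$ is tiled by rectangles $R_e$, one for each active edge $e=[u,v]$, of width $i(e)$ and height $|g(u)-g(v)|$.
\item $\bord S$ consists of a closed geodesic $C$ of length $\eta$ and closed geodesics $C_z$ of length $\eta_z$, $z\in Z$. The rectangle of an edge at $o$ or at $z$ has a side on $C$ or on $C_z$, respectively.
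\item ${\rm Area}(S)=\En(g)=k\eta$.
\item The values of $g$ define a height function $y:S\to[0,k]$. For almost every $\theta\in C$, the vertical line issuing from $\theta$ descends to height $0$. These lines cover $S$ up to a set of area zero.
\item If $g$ tends to $0$ at infinity, then $\{y\geq t\}$ is compact for all $t>0$. If $G$ is finite, then $S$ is a sphere with $1+|Z|$ holes.
\end{enumerate}
\end{Thm}

By a tiling we mean that the open rectangles embed isometrically and disjointly, and that their closures form a locally finite cover. The finite case is the main theorem of Hersonsky's paper \cite[Theorem 0.2]{Her1}. It is proved there for triangular and quadrilateral cells, under the assumption that $g$ differs at the two ends of each edge not lying on the boundary.

When $G$ is infinite, part or all of the current may escape to infinity, and (2) says nothing about that part. The boundary data of a bounded harmonic function then live on the {\it Poisson boundary} $(\Po,\nu)$, where $\nu$ is harmonic measure seen from $o$. We write $s_F$ for the harmonic function with boundary values $F\in L^\infty(\nu)$, extended linearly over the edges. The vertical line from $\theta$ traces a path in $G$, and $\gamma_\theta(t)$ denotes the point of this path at which $g=t$. Our main result says that the tiling preserves this boundary as well.

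\begin{Thm}{\rm (The boundary at infinity)}
\label{Th:boundary}
There is a measurable map $\beta:C\to\Po$, unique up to null sets, with the following properties.
\begin{enumerate}
\item For every $F\in L^\infty(\nu)$,
$$\lim_{t\to0}\int_C\big|s_F(\gamma_\theta(t))-F(\beta(\theta))\big|\,d\theta=0 .$$
\item ${\rm Length}(\beta^{-1}(U))=\eta\,\nu(U)$ for every measurable $U\subset\Po$.
\item On a subset of $C$ of full measure, the fibers of $\beta$ are unlinked: no four points in cyclic order satisfy $\beta(\theta_1)=\beta(\theta_3)\neq\beta(\theta_2)=\beta(\theta_4)$. On this subset, a fiber with more than two points lies over an atom of $\nu$.
\end{enumerate}
\end{Thm}

\begin{Cor}
Every bounded harmonic function $s$ has a mean limit $s^*\in L^\infty(C)$ along the vertical lines. It satisfies $\|s^*\|_\infty=\sup|s|$ and $s(o)=\eta^{-1}\int_C s^*\,d\theta$. For $f\in L^\infty(C)$, the problem $s^*=f$ has at most one solution, and it has one exactly when $f$ factors through $\beta$.
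\end{Cor}

\begin{proof}
Write $s=s_F$. Then $s^*=F\circ\beta$ by (1), while $\sup|s|=\|F\|_\infty$ and $s(o)=\int F\,d\nu$. Now apply (2).
\end{proof}

One would like $\beta$ to be injective off the atoms, and the limit in (1) to hold almost everywhere. Both statements are false.

\begin{Thm}{\rm (Sharpness)}
\label{Th:sharp}
\begin{enumerate}
\item There is a plane network with bounded degrees and unit conductances for which $\nu$ has no atoms and $\beta$ is almost everywhere two-to-one.
\item There are a plane network and a bounded harmonic function $s$ such that $\lim_{t\to0}s(\gamma_\theta(t))$ fails to exist for a set of $\theta$ of length at least $4\eta/5$.
\end{enumerate}
\end{Thm}

Theorem~\ref{Th:boundary} rests on an inequality whose main case is that of a finite network. For subsets $A,B$ of $G$, viewed as a one-dimensional complex, let $N_{A,B}(\theta)$ be the number of passages of $\gamma_\theta$ between $A$ and $B$. This is the supremum of the $n$ for which some $n+1$ points, taken in order along $\gamma_\theta$, lie alternately in the two sets. Put $\osc s=\sup s-\inf s$.

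\begin{Thm}{\rm (A crossing inequality)}
\label{Th:crossing}
There is an absolute constant $K$ with the following property. If $s$ is bounded and harmonic, $a<b$, and $A\subset\{s<a\}$ and $B\subset\{s>b\}$ are connected, then
$$\int_C N_{A,B}(\theta)\,d\theta\leq K\eta\Big(\frac{\osc s}{b-a}\Big)^2 .$$
\end{Thm}

For the random walk, such a bound is Doob's upcrossing inequality. But $s$ is not a martingale along vertical lines, and a comparison of fluxes controls only signed crossings. We rule out cancellation by using the level curves of $g$. The region between $A$ and $B$ is an annulus, and we cut it into quadrilaterals along level curves whose heights form a geometric progression. In each quadrilateral, all but a summable amount of the relevant crossings go in one direction, and Green's identity then counts them.

In \S1 we collect facts about infinite networks. In \S2 we construct $S$, study its vertical lines and prove Theorem~\ref{Th:surface}. The finite case of Theorem~\ref{Th:crossing} occupies \S3. In \S4 we pass to infinite networks and prove Theorems~\ref{Th:boundary} and~\ref{Th:sharp}.

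\begin{Rem}
The link between networks and tilings goes back to Dehn \cite{D} and to Brooks, Smith, Stone and Tutte \cite{BSST}. For finite networks, Hersonsky later treated mixed boundary conditions \cite{Her2} and closed surfaces \cite{Her3}; see also Kenyon \cite{Ke} and Chien \cite{Ch}.

Benjamini and Schramm \cite{BS} tiled a cylinder by an infinite plane graph which is {\it uniquely absorbing}. This means that, for each finite subgraph, only one complementary region can trap the walk; it is the infinite analogue of an annulus. For such graphs with bounded degrees, Georgakopoulos \cite{Ge} identified the Poisson boundary with the boundary circle, so that no identifications are needed. Hutchcroft and Peres \cite{HP} replaced the degree bound by two assumptions on the behavior of the walk in the cylinder. The circle packing counterpart \cite{ABGN} concerns one-ended triangulations of bounded degree, and the $p$-harmonic tilings of Pechersky \cite{Pe} also assume a form of unique absorption. Theorems~\ref{Th:surface} and~\ref{Th:boundary} need none of these hypotheses.

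The idea of comparing the walk with vertical lines through fluxes and through the sets $\{s<a\}$ and $\{s>b\}$ comes from \cite{Ge}. The cylinder cases of Lemma~\ref{le:hit} and Proposition~\ref{pr:lines} are in \cite{BS,Ge}. Vertical lines are discrete versions of the Green lines of Brelot and Choquet \cite{BC}. For the classical theory of their endpoints, see \cite{NS} and, on Parreau--Widom surfaces, \cite{Ha}.
\end{Rem}

\section{Preliminaries - boundary value problems on infinite networks}

We regard each edge $e$ as a segment of length $1/c(e)$, and extend functions on the vertices linearly over the edges. A function is called {\it harmonic} if its outgoing derivatives sum to zero at every vertex outside $Z$. The function $g$ satisfies this condition except at $o$. We write $df(e)$ for the increment of $f$ along $e$, and $\En(f)=\sum_e c(e)\,df(e)^2$.

Choose finite connected sets of vertices $V_n\ni o$ which increase to the set of all vertices outside $Z$. Let $G_n$ consist of the edges with an end in $V_n$, and stop the walk at all vertices of $G_n$ outside $V_n$. Let $g_n$ be the solution of the Dirichlet problem on $G_n$, extended by zero, and let $\eta_n$ be its total current.

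\begin{Lem}
\label{le:exhaust}
We have $g_n\uparrow g$, $\eta_n\downarrow\eta$, $\En(g-g_n)\to0$ and $\En(g)=k\eta$.
\end{Lem}

\begin{proof}
The first two assertions hold because $g_n(v)/k$ is the probability of reaching $o$ before leaving $V_n$. For $m\geq n$, Green's identity gives $\En(g_m,g_n)=k\eta_m$. Hence $\En(g_n)=k\eta_n$ and $\En(g_m-g_n)=k(\eta_n-\eta_m)$. By Fatou's lemma, $\En(g-g_n)\leq k(\eta_n-\eta)$, and the rest follows.
\end{proof}

Let $(X_n)$ be the random walk from $o$, which stays fixed once it reaches $Z$. We use the following standard description of its Poisson boundary \cite[Chapter 14]{LP}. There are a standard Borel space $\Po$ and a random point $X_\infty\in\Po$, with law $\nu$, which generates the shift-invariant $\sigma$-field up to null sets. The map $F\mapsto s_F$, where $s_F(v)={\bf E}_vF(X_\infty)$, is an isometry from $L^\infty(\nu)$ onto the bounded harmonic functions. Moreover, $s_F(X_n)\to F(X_\infty)$ almost surely.

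We interpolate the walk by Brownian motion $(Y_r)_{r<\zeta}$ on the metric graph; see \cite{Fo}. This is a continuous strong Markov process, run until it reaches $Z$ or leaves all compact sets. The successive distinct vertices that it visits form the walk $(X_n)$, and bounded harmonic functions of $Y$ are martingales. In particular, $s_F(Y_r)\to F(X_\infty)$ as $r\uparrow\zeta$.

Since $\eta>0$, the walk returns to $o$ finitely often. L\'evy's zero-one law then gives $g(Y_r)\to0$. Also $g>0$ off $Z$. Therefore the first time $\tau_t$ at which $g(Y)=t$ is smaller than $\zeta$ for $0<t<k$, and $\tau_t\uparrow\zeta$ as $t\downarrow0$.

\begin{Lem}
\label{le:hit}
Suppose that $t\in(0,k)$ is not the value of $g$ at a vertex, and that $e=[u,v]$ satisfies $g(u)>t>g(v)$. Then $\PP(Y_{\tau_t}\in e)=i(e)/\eta$.
\end{Lem}

\begin{proof}
Insert a vertex at each point of level $t$, and stop the walk on the subdivided network at that level. Write $c(w)$ for the total conductance at a vertex $w$ of this network. By optional stopping, the walk from a vertex $w$ with $g(w)\geq t$ reaches $o$ with probability $(g(w)-t)/(k-t)$. So the walk from $o$ is stopped before returning with probability $\eta/(c(o)(k-t))$. It follows that the expected number of visits to $o$, starting from $u$, is $c(o)(g(u)-t)/\eta$.

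By reversibility, the expected number of visits to $u$, starting from $o$, is $c(u)(g(u)-t)/\eta$. Let $x$ be the new vertex on $e$. Each visit to $u$ is followed by a step to $x$ with probability $c(u,x)/c(u)$, and $c(u,x)(g(u)-t)=i(e)$.
\end{proof}

\section{Topology and geometry of the flat surface}
\label{se:surface}

Thicken $G$ to an oriented surface $\widehat G$, with a disc for each vertex and a band for each edge, attached in the cyclic orders given by the drawing. Let $p:\widehat G\to G$ collapse the discs and the cross-sections of the bands. The only property of the drawing that we use is that the thickening of every finite subgraph embeds in the sphere.

Direct each active edge $e=[u,v]$ so that $g(u)>g(v)$, and put
$$R_e=[0,i(e)]\times[g(v),g(u)] .$$
We identify $R_e$ with the band of $e$, preserving orientation.

\subsection{The gluing}
At a saddle, the sides of the rectangles can be paired in more than one way. We choose the pairing that is familiar from the coding of plane trees by contour functions.

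\begin{Def}
Let $\Gamma$ be an oriented circle or line with a locally finite subdivision into intervals. Let $h:\Gamma\to\RR$ be continuous, with slope $1$ or $-1$ on each interval. Suppose that $q$ is interior to a rising interval, and that the first later point $q'$ with $h(q')=h(q)$ exists and is interior to a falling interval. Then $q$ and $q'$ are {\it matched}.
\end{Def}

The matched points form an open set, on which the matching is a local isometry. The arc $(q,q')$ is a component of $\{h>h(q)\}$, so any two such arcs are nested or disjoint. On a circle, all but finitely many points are matched. On a line, a point $q$ is matched provided that $h$ drops below $h(q)$ on both sides of $q$ and $h(q)$ is not the value at a subdivision point.

{\it Horizontal sides.} Let $v\notin Z\cup\{o\}$ be a vertex with an active edge. The horizontal sides at $v$, taken counterclockwise, form a circle $\Gamma_v$. Let $h$ have slope $1$ on the sides of outgoing edges and slope $-1$ on those of incoming edges. This is consistent because $g$ is harmonic at $v$. We glue matched points. The horizontal sides at $o$ and at $Z$ are left free. By the maximum principle, they are the only ones at heights $k$ and $0$.

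{\it Vertical sides.} Consider a boundary component of the thickening of the subgraph of active edges. Its vertical sides, in order, form a circle or a line, which we call a {\it contour}. It runs up right sides and down left sides. Whenever it passes a vertex of $Z$, two sides meet at height $0$. We glue these two sides from height $0$ up to half the length of the shorter one, and delete the glued parts from the contour. On what remains, we take $h$ to be the height and glue matched points. The arcs between glued points are still nested or disjoint.

Let $S^\circ$ be the union of the open rectangles, the open glued segments and the open free sides. All gluings are translations which preserve height. Hence $S^\circ$ is a flat surface with horizontal boundary and a height function $y$.

Finally, consider the small sectors of the rectangles centered at their omitted boundary points. It may happen that finitely many such sectors are glued along radii into a closed cycle, or into a chain which begins and ends on $\bord S^\circ$. In each such case we add their common center. The resulting surface is $S$. The angle at an added interior point is a multiple of $2\pi$, because the gluings are translations.

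At heights $k$ and $0$, consecutive vertical sides are glued near their common end, so each chain consists of two quarter discs. The free sides therefore join into closed geodesics $C$ and $C_z$, of lengths $\eta$ and $\eta_z$.

\subsection{Vertical lines}
Only countably many points of the horizontal sides are neither free nor matched. So, for all but countably many $\theta\in C$, the vertical line from $\theta$ passes from rectangle to rectangle until it reaches some $C_z$, or forever. It traces a directed path $\gamma_\theta$ in $G$.

We also draw these lines in $\widehat G$, vertically in the bands and as chords in the discs. Matched pairs are unlinked, so the lines are drawn {\it disjointly}.

\begin{Pro}
\label{pr:lines}
Almost every vertical line descends to height $0$, and the lines that use an active edge $e$ have measure $i(e)$. If $\theta$ is uniform on $C$ and $0<t<k$, then $\gamma_\theta(t)$ has the same law as $Y_{\tau_t}$.
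\end{Pro}

\begin{proof}
Let $m(e)$ be the measure of the lines that use $e$. Distinct lines are disjoint and the gluings are isometries, so $m(e)\leq i(e)$. Let $y_\infty(\theta)$ be the limiting height of $\gamma_\theta$; it is $0$ if the path is finite. Along an infinite path, $f_n=g-g_n$ starts at $0$ and tends to $y_\infty(\theta)$. Therefore
$$\int_C y_\infty\,d\theta\leq\sum_e i(e)|df_n(e)|\leq\En(g)^{1/2}\En(f_n)^{1/2}\longrightarrow0 .$$
Thus almost every line has length $k$, and
$$k\eta=\sum_e m(e)|dg(e)|\leq\sum_e i(e)|dg(e)|=\En(g)=k\eta .$$
This forces $m=i$. The last assertion follows from Lemma~\ref{le:hit} if $t$ is not a vertex value. In general, approximate $t$ from above and use the continuity of $\gamma_\theta$ and $Y$.
\end{proof}

Letting $t\to0$, we obtain in particular
\begin{equation}
\label{eq:absorb}
\PP(\mbox{the walk is stopped at } z)=\eta_z/\eta\qquad(z\in Z).
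\end{equation}

\noindent{\bf Proof of Theorem~\ref{Th:surface}.}
Assertions (1) and (2) hold by construction, (3) follows from Lemma~\ref{le:exhaust}, and (4) follows from Proposition~\ref{pr:lines}. Every rectangle is joined to $C$ by a vertical line, so $S$ is connected.

A compact subset of $S^\circ$ involves finitely many rectangles and finitely many closed glued segments. Shrink each of these rectangles to the middle third of its band, and replace each gluing by a connecting strip. This does not change the topological type. For a horizontal gluing, the strip runs along two bands and across a vertex disc. For a vertical gluing, it runs in an outer collar of the arc of the contour between the glued segments. Since the arcs are nested or disjoint, the strips can be drawn disjointly. They all lie in the collared thickening of a finite subgraph, which is planar. Hence $S^\circ$ has genus zero, and so does $S$.

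Suppose that $g$ tends to $0$ at infinity, and fix $t>0$. Only finitely many rectangles reach height $t/2$, and every infinite contour drops below that height in both directions. So, apart from the free sides, all but finitely many boundary points of rectangles above height $t/2$ are glued. The sectors at the remaining ones form finite cycles or chains, and their centers belong to $S$. Thus $\{y\geq t\}$ is a continuous image of finitely many compact rectangles. If $G$ is finite, all contours are circles, and the same argument shows that $S$ is compact. This proves (5). \hfill$\Box$

\medskip
To compare $G$ with $G_n$, measure length counterclockwise from a fixed corner at $o$. This identifies $C$ with $[0,\eta)$, and the top circle of $G_n$ with $[0,\eta_n)\supset[0,\eta)$. Let $\gamma^n_\theta$ be the vertical lines of $G_n$.

\begin{Lem}
\label{le:stable}
For all but countably many $\theta$, each finite initial sequence of edges of $\gamma_\theta$ is an initial sequence of $\gamma^n_\theta$ for all large $n$.
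\end{Lem}

\begin{proof}
List all edges at a vertex $v\notin Z\cup\{o\}$ counterclockwise. Let $h_l$ be the sum of the outgoing signed currents of the first $l$ of them. These numbers are the values of $h$ at the subdivision points of $\Gamma_v$. A line arriving at a point with value $h$ leaves at a point with the same value. Its outgoing edge is determined by its incoming edge and by the signs of the numbers $h-h_l$, provided that none of these vanishes.

Discard the countably many lines which start at a corner or for which one of these numbers vanishes at some vertex. The signed currents of $G_n$ converge to those of $G$. By induction on $j$, the $j$th edge of $\gamma_\theta^n$ is eventually the $j$th edge of $\gamma_\theta$, and the position of the line in that edge converges.
\end{proof}

\section{The case of a finite network}
\label{se:finite}

In this section we prove Theorem~\ref{Th:crossing} for finite $G$. By monotone convergence we may assume that $A$ and $B$ are compact and non-empty. We then enlarge them slightly, so that each is the closure of a connected open set whose finitely many frontier points are interior to edges.

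\subsection{A flow attached to $s$}
A prime will denote the derivative with respect to arclength $x$ on an edge. If $\chi$ has a Lipschitz derivative, put
$$J_\chi=g\,(\chi\circ s)'-(\chi\circ s)\,g' ,$$
and regard $J_\chi$ as a flow in the direction of increasing $x$. On each edge, $J_\chi'=g\,(\chi\circ s)''$. By harmonicity, the net outflow at a vertex is $\chi(s(o))\eta$ at $o$, is $-\chi(s(z))\eta_z$ at $z\in Z$, and vanishes elsewhere. The choice $\chi(\sigma)=(\sigma-s(o))^2$ gives
\begin{equation}
\label{eq:LP}
2\int_G g\,(s')^2\,dx=\sum_{z\in Z}\eta_z\,(s(z)-s(o))^2\leq\eta\,(\osc s)^2 .
\end{equation}

Let $\psi$ equal $0$ on $(-\infty,a]$, equal $\pi/2$ on $[b,\infty)$, and be linear in between. Put
$$\alpha=\psi\circ s,\qquad Q=\int_G g\,(\alpha')^2\,dx .$$
We say that a quantity is {\it controlled} if it is at most an absolute constant times $\eta+Q$. By (\ref{eq:LP}), and since $\osc s>b-a$, it suffices to show that $\int N_{A,B}\,d\theta$ is controlled.

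Let $J$ and $\bar J$ be the flows given by $\chi=\sin^2\psi$ and $\chi=\cos^2\psi$. Their sum is the current. The flow $J$ vanishes near $A$, and $\bar J$ vanishes near $B$. The divergence of each is bounded in absolute value by the measure
$$\mu=2g\,(\alpha')^2\,dx+\eta\,\delta_o+\sum_{z\in Z}\eta_z\delta_z ,$$
whose total mass $2Q+2\eta$ is controlled.

On an active edge $e$, let a dot denote the derivative with respect to the height $y$. In the downward direction, $J=i(e)\rho$ and $\bar J=i(e)(1-\rho)$, where
$$\rho=\sin^2\alpha-2y\dot\alpha\sin\alpha\cos\alpha .$$
Put $w=(y\dot\alpha)^2$. Since $\rho=(\sin\alpha-y\dot\alpha\cos\alpha)^2-w\cos^2\alpha$, we have
\begin{equation}
\label{eq:rho}
-w\leq\rho\leq2\sin^2\alpha+2w,\qquad\sin^2\alpha\leq2\rho+4w .
\end{equation}
The same inequalities hold with $1-\rho$ and $\cos\alpha$ in place of $\rho$ and $\sin\alpha$. Hence the truncation $\hat\rho=\min(1,\max(0,\rho))$ satisfies
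\begin{equation}
\label{eq:hat}
|\rho-\hat\rho|\leq w,\qquad\hat\rho\leq2\sin^2\alpha+2w,\qquad1-\hat\rho\leq2\cos^2\alpha+2w .
\end{equation}
Finally, $|dy|=i(e)\,dx$ on $e$, and the lines through $e$ have measure $i(e)$. Therefore
\begin{equation}
\label{eq:Q}
\int_C\int_0^k y\,\dot\alpha(\gamma_\theta(y))^2\,dy\,d\theta\leq Q .
\end{equation}

\subsection{Level curves and the annulus between $A$ and $B$}
Embed $\widehat G$ in the sphere. Its complementary regions are discs. Extend $g\circ p$ to each of them radially and linearly, with value $0$ at the center. If $t>0$ is not a vertex value, the level set at height $t$ is a finite union of disjoint simple closed curves, and it meets $\widehat G$ in whole cross-sections of active bands. We use two properties of these curves. A vertical line meets each of them at most once, and all lines cross a given curve in the same direction.

For a union $\ell$ of curves or arcs transverse to the lines, we write $\int_\ell f\,d\theta$ for the integral over $\theta$ of the sum of $f$ on $\gamma_\theta\cap\ell$. We put $|\ell|=\int_\ell d\theta$.

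Fix $n$ so that $2^{-n}k$ is smaller than $g$ at all frontier points of $A$ and $B$. For $0<\xi<1$, let $\Lambda$ be the union of the level curves at the heights $2^{-j-\xi}k$, $0\leq j\leq n$. By (\ref{eq:Q}), the average of $\int_\Lambda w\,d\theta$ over $\xi$ is at most $Q/\log2$. So we may choose $\xi$ such that
\begin{equation}
\label{eq:W}
\int_\Lambda w\,d\theta\leq2Q ,
\end{equation}
and such that these heights avoid the vertices, the frontier points of $A$ and $B$, and the finitely many points where $\alpha$ is not differentiable.

The sets $p^{-1}(A)$ and $p^{-1}(B)$ are disjoint, compact, connected subsurfaces of the sphere. Exactly one component $M$ of the complement of their union is adjacent to both, and it is an annulus. If a closed curve of $\Lambda$ lies in $M$ and separates its two boundary circles, then $N_{A,B}\leq1$ and we are done. So we assume that every closed curve of $\Lambda$ contained in $M$ bounds a disc in $M$.

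The other components of $\Lambda\cap M$ are disjoint arcs. An arc with both ends on the same boundary circle cuts a disc off $M$, which we call a {\it pocket}. Pockets are nested or disjoint. Removing the maximal ones leaves a closed annulus $M'$. We denote its boundary circles by $\bord_A$ and $\bord_B$, according to the side on which they lie.

The arcs joining the two boundary circles of $M$ will be called {\it rungs}. If there are any, they cut $M'$ into quadrilaterals. Each quadrilateral has one side on $\bord_A$, one on $\bord_B$, and two sides which are rungs (two copies of the same rung, if there is only one).

Let $\Xi$ be the union of $\bord_A$, $\bord_B$ and the rungs. Since $w=0$ near $A$ and $B$, (\ref{eq:W}) gives $\int_\Xi w\,d\theta\leq2Q$. The set $\Xi$ cuts the vertical lines into pieces. A piece in $M'$ with both ends on $\Xi$ is called a {\it step}. Any other piece in $M'$ is called {\it loose}. We measure families of pieces by counting them on each line and integrating over $\theta$. A loose piece is the first or the last piece of its line, so the loose pieces have measure at most $2\eta$.

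A step cannot cross a closed curve of $\Lambda$ contained in $M$. Indeed, both of its ends lie outside the disc bounded by that curve, so it would have to cross twice. Thus the interior of a step avoids $\Lambda$, and its heights vary by a factor of at most $2$. Let $\delta\alpha$ be the change of $\alpha$ along a step. By the Cauchy--Schwarz inequality, $(\delta\alpha)^2$ is at most $\log2$ times the integral of $y\dot\alpha^2\,dy$ along the step. By (\ref{eq:Q}),
\begin{equation}
\label{eq:steps}
\int_{\rm steps}(\delta\alpha)^2\,d\theta\leq Q .
\end{equation}

\begin{Lem}
\label{le:rim}
The following quantities are controlled:
\begin{enumerate}
\item $\int_{\bord_A}(|\rho|+\sin^2\alpha)\,d\theta$ and $\int_{\bord_B}(|1-\rho|+\cos^2\alpha)\,d\theta$;
\item the integral, over the steps with an end on $\bord_A$, of the value of $\hat\rho$ at the other end, and the corresponding integral of $1-\hat\rho$ for $\bord_B$;
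\item the measure of the steps joining $\bord_A$ and $\bord_B$.
\end{enumerate}
\end{Lem}

\begin{proof}
By symmetry, it suffices to treat $\bord_A$ in (1) and (2).

(1) The integrand vanishes on $\bord_A\cap\bord M$. Let $P$ be a maximal pocket on the side of $A$, cut off by the arc $\ell$. The flow $J$ vanishes on $\bord P\setminus\ell$, and all lines cross $\ell$ in the same direction. Hence $|\int_\ell\rho\,d\theta|\leq\mu(P)$, where $\mu(P)$ is the mass of the part of $G$ lying in the interior of $P$. By (\ref{eq:rho}), $|\rho|+\sin^2\alpha\leq3\rho+6w$. Now sum over the maximal pockets, which are disjoint, and use (\ref{eq:W}).

(2) If a step has ends $q\in\bord_A$ and $q'$, then (\ref{eq:hat}) gives
$$\hat\rho(q')\leq4\sin^2\alpha(q)+4(\delta\alpha)^2+2w(q').$$
Each point of $\Xi$ is an end of at most two steps. So (1), (\ref{eq:steps}) and (\ref{eq:W}) apply.

(3) At the end lying on $\bord_B$ we have $1\leq\hat\rho+|1-\rho|$. Apply (2) and (1).
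\end{proof}

\subsection{Counting the crossings}
\noindent{\bf Proof of Theorem~\ref{Th:crossing} for finite $G$.}
Label the points of $\bord_A$ by $0$ and those of $\bord_B$ by $1$. Divide each rung $\ell$ into an arc $\ell^0$ adjacent to $\bord_A$ and an arc $\ell^1$ adjacent to $\bord_B$, in such a way that
\begin{equation}
\label{eq:label}
|\ell^1|=\int_\ell\hat\rho\,d\theta .
\end{equation}
Label these arcs by $0$ and $1$. Call a step a {\it switch} if its ends have different labels. A passage between $A$ and $B$ contains a crossing of $M'$, and hence a switch. It therefore suffices to show that the measure of the switches is controlled. Lemma~\ref{le:rim}(3) deals with those that join $\bord_A$ and $\bord_B$. Two kinds remain.

\smallskip
{\it Switches between a rung and $\bord M'$.} Let $R$ be a quadrilateral and let $\ell$ be one of its rungs. Consider the points of $\ell$ which are joined to $\bord_A$ by a step in $R$. Let $T$ be the smallest subarc of $\ell$ containing these points and the end of $\ell$ on $\bord_A$.

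Each such step cuts off a corner of $R$. Lines are disjoint and meet $\ell$ at most once. So, for almost every point of $T$, the piece in $R$ at that point either is loose or has its other end on $\bord_A$. By Lemma~\ref{le:rim}(2), the sum of $\int_T\hat\rho\,d\theta$ over all pairs $(R,\ell)$ is controlled. On the other hand, (\ref{eq:label}) and $0\leq\hat\rho\leq1$ give
$$|T\cap\ell^1|=\max\big(0,\,|\ell^1|-|\ell\setminus T|\big)\leq\int_T\hat\rho\,d\theta .$$
Every switch in $R$ between $\ell$ and $\bord_A$ has an end in $T\cap\ell^1$. So the total measure of these switches is controlled. The same argument applies to $\bord_B$, since $|\ell^0|=\int_\ell(1-\hat\rho)\,d\theta$.

\smallskip
{\it Switches between two rungs.} Let $\ell$ and $\ell'$ be the rungs of $R$. All steps in $R$ between them run from the higher rung to the lower one. Being disjoint, they preserve the order from $\bord_A$ to $\bord_B$. The labels are monotone in this order on both rungs. Hence the switches between $\ell$ and $\ell'$ in $R$ all raise the label, or all lower it. Their measure is therefore the absolute value of their net change of label.

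On $\bord R$, let $\lambda$ be the label, and let $\epsilon$ be $1$ where a line leaves $R$ and $-1$ where it enters. The net change of label along all steps in $R$ is $\int_{\bord R}\epsilon\lambda\,d\theta$, up to the measure of the loose pieces in $R$. The loose pieces and the switches of the other kinds have controlled total measure. So it remains to control
$$\sum_R\Big|\int_{\bord R}\epsilon\lambda\,d\theta\Big| .$$

The flux of $J$ out of $R$ is $\int_{\bord R}\epsilon\rho\,d\theta$. Indeed, an inactive edge can cross $\bord R$ only at a frontier point of $A$ or $B$, and there $J=0$. This flux is at most $\mu(R)$ in absolute value. Since $\epsilon$ is constant on each rung, (\ref{eq:label}) and (\ref{eq:hat}) give
\begin{multline*}
\Big|\int_{\bord R}\epsilon\lambda\,d\theta\Big|\leq\mu(R)+\int_{\ell}w\,d\theta+\int_{\ell'}w\,d\theta\\
+\int_{\bord R\cap\bord_A}|\rho|\,d\theta+\int_{\bord R\cap\bord_B}|1-\rho|\,d\theta .
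\end{multline*}
By (\ref{eq:W}) and Lemma~\ref{le:rim}(1), the sum over $R$ is controlled. \hfill$\Box$

\section{The case of an arbitrary plane network}

\subsection{Boundary values}
\noindent{\bf Proof of Theorem~\ref{Th:crossing}.}
We may enlarge $A$ and $B$ to components of $\{s<a\}$ and $\{s>b\}$. These are increasing unions of compact connected sets. By monotone convergence, it suffices to treat compact $A$ and $B$.

For large $n$, both sets lie in $G_n$, and $s$ is harmonic on $G_n$. Let $N^n_{A,B}$ count the passages of $\gamma^n_\theta$. By Lemma~\ref{le:stable}, $N_{A,B}\leq\liminf_nN^n_{A,B}$ almost everywhere. The result follows from \S\ref{se:finite}, Fatou's lemma and $\eta_n\to\eta$. \hfill$\Box$

\begin{Pro}
\label{pr:limit}
If $s$ is bounded and harmonic, then $s(\gamma_\theta(t))$ converges in $L^1(C)$, as $t\to0$, to a function $s^*(\theta)$. If $\theta$ is uniform on $C$, then $(s_F^*(\theta),s_H^*(\theta))$ has the law of $(F(X_\infty),H(X_\infty))$ for all $F,H\in L^\infty(\nu)$.
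\end{Pro}

\begin{proof}
Fix $a'<a<b<b'$. Let $A_1,A_2,\ldots$ be the components of $\{s<a\}$, and let $B_1,B_2,\ldots$ be those of $\{s>b\}$. If $\lim s(Y_r)\leq a'$, then $Y$ eventually stays in a single $A_j$. Hence
$$\lim_{n\to\infty}\ \limsup_{t\to0}\ \PP\big(s(Y_{\tau_t})\leq a',\ Y_{\tau_t}\notin A_1\cup\dots\cup A_n\big)=0 ,$$
and similarly for the $B_j$. By Proposition~\ref{pr:lines}, the same holds with $\gamma_\theta(t)$ in place of $Y_{\tau_t}$.

For fixed $j$ and $l$, Theorem~\ref{Th:crossing} shows that almost no line visits both $A_j$ and $B_l$ at arbitrarily small positive heights. So the measure of
$$\{\theta:\ \gamma_\theta(t)\in A_j,\ \gamma_\theta(t')\in B_l\}$$
tends to $0$ as $t,t'\to0$. Summing over $j,l\leq n$ and then letting $n\to\infty$, we see that the measure of
$$\{\theta:\ s(\gamma_\theta(t))\leq a',\ s(\gamma_\theta(t'))\geq b'\}$$
also tends to $0$. For each $\varepsilon>0$, finitely many pairs $(a',b')$ account for all differences larger than $\varepsilon$. Thus the bounded family $s(\gamma_\theta(t))$ is Cauchy in measure, and it converges in $L^1$.

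The pairs $(s_F,s_H)(\gamma_\theta(t))$ and $(s_F,s_H)(Y_{\tau_t})$ have the same law. Letting $t\to0$ proves the second assertion.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{Th:boundary}.}
Choose a Borel isomorphism $H$ from $\Po$ onto a Borel subset of $[0,1]$, and put $s=s_H$. By Proposition~\ref{pr:limit}, $s^*$ has the law of $H(X_\infty)$. So $\beta=H^{-1}\circ s^*$ is defined almost everywhere and satisfies (2). The statement about joint laws gives $s_F^*=F\circ\beta$ almost everywhere, which is (1). The case $F=H$ shows that $\beta$ is unique.

For (3), we first show that $\beta(\theta)$ singles out components to which $\gamma_\theta$ keeps returning. Let $a$ be rational, and let $t>0$ be rational or $\infty$. If $H(X_\infty)<a$, then $X$ and $Y$ eventually stay in one component of $\{s<a,\ g<t\}$. This component is a shift-invariant function of the walk, so we may write it as $D^-_{a,t}(X_\infty)$. Define $D^+_{a,t}$ in the same way from $\{s>a,\ g<t\}$. Almost everywhere, $D^\pm_{a,t}\subset D^\pm_{a,\infty}$.

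Given a component $D$, let $F$ be the indicator of $\{D^\pm_{a,t}=D\}$. Then
$$\PP\big(s_F(Y_{\tau_u})>1/2,\ Y_{\tau_u}\notin D\big)\longrightarrow0\qquad(u\to0).$$
By Proposition~\ref{pr:lines} and (1), the measure of the set of $\theta$ with $F(\beta(\theta))=1$ and $\gamma_\theta(u)\notin D$ tends to $0$. Only countably many components are involved. So there is a set $C_0\subset C$ of full measure such that, for $\theta\in C_0$:
\begin{itemize}
\item $\gamma_\theta$ visits $D^-_{a,t}(\beta(\theta))$ at arbitrarily small positive heights whenever $H(\beta(\theta))<a$, and likewise $D^+_{a,t}(\beta(\theta))$ whenever $H(\beta(\theta))>a$;
\item the inclusions $D^\pm_{a,t}\subset D^\pm_{a,\infty}$ hold at $\beta(\theta)$;
\item $N_{A,B}(\theta)<\infty$ for all rational $a<b$ and all components $A$ of $\{s<a\}$ and $B$ of $\{s>b\}$.
\end{itemize}

Suppose that $\theta_1,\ldots,\theta_4\in C_0$ are in cyclic order, with $\beta(\theta_1)=\beta(\theta_3)=\omega$ and $\beta(\theta_2)=\beta(\theta_4)=\omega'\neq\omega$. We may assume that $H(\omega)<a<b<H(\omega')$ with $a,b$ rational. Put $A=D^-_{a,\infty}(\omega)$ and $B=D^+_{b,\infty}(\omega')$. Each of the four lines passes finitely often between $A$ and $B$. So there is a rational $t\in(0,k)$ such that, at heights in $(0,t)$, the first and third lines avoid $B$, and the second and fourth avoid $A$.

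Follow the first and third lines to points of positive height in $D^-_{a,t}(\omega)$, and join these points by a path in that set. Do the same for the second and fourth lines in $D^+_{b,t}(\omega')$. Now thicken a finite subgraph containing all these paths and all edges at $o$. The four initial segments are drawn disjointly. The preimages under $p$ of the two connecting paths are disjoint, and each avoids the two segments of the other pair. We obtain two disjoint arcs in the sphere, outside the open disc of $o$, which join $\theta_1$ to $\theta_3$ and $\theta_2$ to $\theta_4$. This contradicts the Jordan curve theorem. Hence the fibers are unlinked on $C_0$.

View $C$ as the boundary of a round disc, and inscribe a triangle in each fiber with at least three points. These triangles have disjoint interiors, so there are only countably many such fibers. By (2), those not lying over an atom are null sets. Removing them from $C_0$ completes the proof. \hfill$\Box$

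\subsection{Two examples}
In both examples, the incoming edges at each vertex are consecutive in the cyclic order. The function $h$ on $\Gamma_v$ then has a single maximum and a single minimum. So the matching simply keeps the lines in their left-to-right order.

\medskip
\noindent{\bf Proof of Theorem~\ref{Th:sharp}(1).}
Assign intervals of $\RR$ to the vertices of the rooted binary tree, so that the two children of a vertex receive disjoint closed intervals in the interior of its own. Place each vertex at the left end of its interval. Draw each edge twice, as a semicircle above the axis and as one below it. Take unit conductances, let $o$ be the root, and let $Z=\emptyset$. This is a transient plane network with degrees at most $6$.

By symmetry, the walk eventually stays in each of the $2^n$ subtrees at depth $n$ with probability $2^{-n}$. So $\nu$ has no atoms. Reflection in the axis fixes every vertex, permutes the vertical lines, and acts on $C$ as a reflection. A line and its mirror image pass through the same vertices, so every harmonic function takes the same values along them. Thus $\beta$ is almost everywhere invariant under the reflection. By Theorem~\ref{Th:boundary}(3), it is almost everywhere two-to-one. \hfill$\Box$

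\medskip
\noindent{\bf Proof of Theorem~\ref{Th:sharp}(2).}
We prescribe currents and heights, and define each conductance as the current divided by the difference of heights. The network is a chain of blocks.

{\it One block.} Fix $0<\delta<1$ and an integer $n$. Take $2^n$ parallel wires from an entry vertex to an exit vertex, each starting with the same current. Index them from left to right by the binary words of length $n$, in lexicographic order. For a word $x$ of length at most $n$, let $I_x$ be the set of wires whose index begins with $x$. Define an ordered list of vertices by
$$L(x)=(u_x)\ \mbox{ if }|x|=n,\qquad L(x)=\big(L(x0),\,m_x,\,L(x1)\big)\ \mbox{ if }|x|<n .$$
The vertex $u_x$ lies on the wire $x$ only. A pendant edge at $u_x$ carries a fraction $\delta$ of the current of this wire to a new vertex of $Z$. The vertex $m_x$ lies on all wires of $I_x$, and each of them keeps its current there. Every wire meets its vertices in the order of $L(\emptyset)$. Since $I_x$ consists of consecutive wires, the block is planar. Vertical lines follow the wires, so every line entering the block meets exactly one $u_x$.

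Consider the {\it directed} walk, which chooses an outgoing edge with probability proportional to its current. If it is uniformly distributed on $I_x$ just before $L(x)$, then it uses each edge there with probability proportional to the current. So it is stopped during $L(x)$ with probability $\delta$.

Now start the directed walk at $u_x$, and let $x'0$ be a prefix of $x$. If it has not been stopped earlier, it reaches $m_{x'}$. There it moves to a uniformly distributed wire of $I_{x'1}$ with probability $1/(2-\delta)\geq1/2$, after which it is stopped during $L(x'1)$ with probability $\delta$. These opportunities occur one after another, one for each zero in $x$. If $x$ has $r$ zeros, the walk therefore reaches the exit with probability at most $(1-\delta/2)^r$.

Call $x$ {\it good} if $r\geq n/3$. Choose $n$ so large that $(1-\delta/2)^{n/3}<1/4$ and all but a fraction $\delta$ of the words are good.

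Give the entry, the vertices of $L(\emptyset)$ and the exit, in this order, heights forming a geometric progression with ratio $\varepsilon\leq1/2$. The vertices of $Z$ have height $0$. At a vertex of $L(\emptyset)$ of height $y$, an outgoing edge with current $i$ has conductance between $i/y$ and $i/((1-\varepsilon)y)$. An incoming edge with current $i$ has conductance at most $\varepsilon i/((1-\varepsilon)y)$. So, as $\varepsilon\to0$, the transition probabilities at these vertices tend to those of the directed walk. Choose $\varepsilon$ so small that the random walk from each good $u_x$ is stopped in $Z$ with probability greater than $3/4$.

{\it The chain.} Join blocks with parameters $\delta_j=2^{-j}/5$, $j\geq1$, so that the exit of each is the entry of the next. Let $o$ be the first entry, at height $k$, and scale currents and heights so that they match at the junctions. The height function is harmonic away from $o$, vanishes on $Z$ and tends to $0$ at infinity. By the maximum principle, it is $g$.

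Let $s(v)$ be the probability that the walk from $v$ is ever stopped in $Z$. By (\ref{eq:absorb}),
$$s(o)=\kappa:=1-\prod_j(1-\delta_j)\leq1/5 .$$
The walk from $o$ reaches each junction with probability at least $1-\kappa$. Hence $s\leq\kappa/(1-\kappa)\leq1/4$ at every junction.

The lines which never end in $Z$ have measure $(1-\kappa)\eta\geq4\eta/5$, and they pass through all the junctions. The lines that meet a vertex $u_x$ of the $j$th block with $x$ not good have measure at most $\delta_j\eta$. By the Borel--Cantelli lemma, almost every unending line meets a good $u_x$ in all but finitely many blocks. Along such a line, $\liminf s\leq1/4$ and $\limsup s\geq3/4$. \hfill$\Box$

\begin{Rem}
If $g$ does not tend to $0$ at infinity, then $S$ may be incomplete at positive heights. Parts of the vertical sides on an infinite contour may remain unglued, and these do not belong to $S$. Almost every vertical line is unaffected. The proof of Theorem~\ref{Th:boundary} uses only the horizontal gluings.
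\end{Rem}

\begin{Rem}
The second example has unbounded degrees and strongly varying conductances. We do not know whether the limit in Theorem~\ref{Th:boundary}(1) holds almost everywhere when the degrees are bounded and the conductances are bounded above and below.
\end{Rem}

\end{document}
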